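# Graph parameters of exponential and of polynomial connection rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freedman, Lovász and Schrijver characterized spin-model partition functions by two conditions on their connection matrices: reflection positivity, and rank at most $q^k$. Lovász asked which graph parameters have exponentially bounded, or polynomially bounded, connection rank when positivity is dropped. We prove that the normalized parameters of rank at most $q^k$ are exactly the partition functions of spin models over supercommutative algebras of dimension at most $q$. For a multiplicative parameter, a single inequality suffices: rank less than $(2n-1)!!$ at some $k=2n$. This threshold is sharp up to a factor $\exp O(\sqrt n)$. We also determine all graph parameters, multiplicative or not, of polynomially bounded connection rank.

## 1. Introduction

Graphs are finite and may have parallel edges, but no loops. A *graph parameter* is a complex-valued isomorphism invariant $f$. It is *multiplicative* if $f(\emptyset)=1$ and $f(G\sqcup H)=f(G)f(H)$.

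A *$k$-labelled graph* has $k$ distinct vertices labelled $1,\dots,k$. The product $GH$ of two such graphs is their disjoint union with equally labelled vertices identified. The *connection matrix* $M(f,k)$ has entries $f(GH)$, and we write $r_f(k)$ for its rank. The basic example, with $r_f(k)\le q^k$, is the *homomorphism function*
$$\hom(G;\alpha,\beta)=\sum_{\phi:V(G)\to[q]}\ \prod_{v\in V(G)}\alpha_{\phi(v)}\prod_{uv\in E(G)}\beta_{\phi(u)\phi(v)},$$
where $\alpha\in\mathbb C^q$ and $\beta$ is a symmetric matrix.

### Previous results

Freedman, Lovász and Schrijver [6] proved that a real parameter with $f(\emptyset)=1$ has this form, with $\alpha$ positive and $\beta$ real, if and only if every $M(f,k)$ is positive semidefinite and $r_f(k)\le q^k$ for some $q$ and all $k\ge0$. The number of perfect matchings shows that the rank condition alone admits more parameters. Lovász [8, §2.5.2] asked for a characterization of the parameters with exponentially bounded connection rank, and of those with polynomially bounded connection rank.

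The closest results either change the matrices or keep a positivity assumption.

* Schrijver [12] allows a vertex to carry several labels. Exponential rank of these larger matrices characterizes the homomorphism functions with all $\alpha_i=1$ and complex $\beta$.
* Cai and Govorov [2] characterize all homomorphism functions by the symmetric ranks of higher-order connection tensors.
* Lovász and Szegedy [10] determine the possible growth of $r_f$ under a weak form of reflection positivity.
* For *edge*-connection matrices, Whistler [14] recently proved the conjecture of Regts and Sevenster [11] that exponential rank characterizes mixed partition functions. This extends Schrijver's theorem [13] on edge-colouring models.

### New results

A *super spin model* is a triple $(A,\lambda,B)$ in which

* $A=A_0\oplus A_1$ is a finite-dimensional unital associative supercommutative $\mathbb C$-algebra (possibly zero);
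* $\lambda:A\to\mathbb C$ is linear and vanishes on $A_1$;
* $B\in A\otimes A$ is even and is fixed by the flip $a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$.

Its *dimension* is $\dim A_0+\dim A_1$. For $G=(V,E)$, let $B_{uv}$ be $B$ placed in the factors $u,v$ of the graded tensor product $A^{\otimes V}$. These elements commute. The *partition function* of the model is
$$Z(G)=\lambda^{\otimes V}\Big(\prod_{uv\in E}B_{uv}\Big).$$

**Examples.**

1. The algebra $A=\mathbb C^q$ gives the homomorphism functions.
2. Let $A=\mathbb C[t]/(t^2)$, let $\lambda$ be the coefficient of $t$, and let $B=1\otimes1+t\otimes t$. Then $Z$ counts perfect matchings.
3. Let $A$ be the exterior algebra on $\psi,\bar\psi$, let $\lambda$ be the coefficient of $\psi\bar\psi$, and let $B_{uv}=\bar\psi_u\psi_v+\bar\psi_v\psi_u$. Then $Z(G)=(-2)^c$ if $G$ is a disjoint union of $c$ cycles, and $Z(G)=0$ otherwise.

At $k=0$, the condition $r_f(k)\le q^k$ says that $f(\emptyset)f(G\sqcup H)=f(G)f(H)$. Thus $f$ is a scalar multiple of a multiplicative parameter, and the following theorem covers every parameter satisfying the rank condition of [6].

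**Theorem A.** *For a multiplicative graph parameter $f$, the following are equivalent.*

*(a) There is a $q$ such that $r_f(k)\le q^k$ for all $k$.*

*(b) $r_f(2n)<(2n-1)!!=1\cdot3\cdots(2n-1)$ for at least one $n\ge1$.*

*(c) $f$ is the partition function of a super spin model.*

*If these hold and the least dimension of a model of $f$ is $d\ge1$, then*
$$d^{\,k-1}(k+1)^{-d^2}\le r_f(k)\le d^k\qquad\text{for all }k.\tag{1}$$

In particular, $\lim r_f(k)^{1/k}$ is always an integer or infinity. Also, $r_f(k)\le q^k$ holds for all $k$ exactly when $f$ has a model of dimension at most $q$. Section 5.1 shows that the threshold in (b) is sharp up to a factor $\exp\sqrt{8n}$.

**Theorem B.** *For an arbitrary graph parameter $f$, the following are equivalent.*

*(a) $r_f(k)$ is bounded by a polynomial in $k$.*

*(b) $r_f(0)$ and $r_f(2)$ are finite, and $r_f(k)<2^{\lfloor k/2\rfloor}$ for at least one $k\ge2$.*

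*(c) $f$ is a finite linear combination of partial derivatives (of order $\ge 0$) of $\hom(\,\cdot\,;\alpha,\beta)$ with respect to the weights, each evaluated at a point where at most one $\alpha_i$ is nonzero.*

Section 5 identifies the homomorphism functions and their limits among the parameters of Theorem A. It also reduces the hypothesis of Whistler's theorem to multiplicativity and one inequality, with an exactly optimal threshold.

### Method and scope

Like Whistler [14], we obtain the model from Deligne's theorem on tensor categories [5]. The difficulty in the vertex setting is that there is no category to begin with. When dangling edges are glued, a bare edge is an identity morphism. When vertices are glued, the identity would be a vertex with two labels, which is exactly what [12] adds to the definition.

We construct an identity from hypothesis (b). It is a version of the *contractor* of Lovász and Szegedy [9], and it also supplies the multiplication of $A$. The construction combines a straightening argument, modelled on Latyshev's [7] in the theory of polynomial identities, with Schrijver's idea [12, 13] that nilpotent elements force superexponential rank. The proof of Theorem B is elementary.

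We do not classify the non-multiplicative parameters that satisfy only $r_f(k)\le Cq^k$ with $C>1$. The number of Hamiltonian cycles is one of these [4].

## 2. Graph algebras

We allow labels from any finite set $S$. Let $\mathcal G_S$ be the space of formal linear combinations of $S$-labelled graphs. Gluing along common labels gives a commutative and associative product $\mathcal G_S\times\mathcal G_T\to\mathcal G_{S\cup T}$.

Write $\int_Ux$ for the result of erasing the labels in $U$ while keeping their vertices. If no label of $U$ occurs in $x$, then $\int_U xy=x\int_Uy$.

Fix $f$ and extend it linearly, ignoring labels. Call $x\in\mathcal G_S$ *null* if $f(xy)=0$ for all $y\in\mathcal G_S$. Let $Q_S$ be the quotient by the null elements, and put $Q_k=Q_{[k]}$. Then $\dim Q_k=r_f(k)$, and the form $f(xy)$ on $Q_k$ is nondegenerate.

Let $x\in\mathcal G_S$ be null. For $y\in\mathcal G_T$ and $z\in\mathcal G_{S\cup T}$ we have $f(xyz)=f(x\int_{T\setminus S}yz)=0$, so $xy$ is null. For $z\in\mathcal G_{S\setminus U}$ we then have $f(z\int_Ux)=f(zx)=0$. Hence products, erasing labels, relabelling and $f$ itself are all well defined on the spaces $Q_S$.

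If $f$ is multiplicative, then $Q_0=\mathbb C$, and disjoint union gives an injection
$$Q_k\otimes Q_l\hookrightarrow Q_{k+l},\tag{2}$$
because it preserves the nondegenerate forms.

Write $Q_{a,b}$ for $Q_{a+b}$ with its labels split into the first $a$ and the last $b$. For disjoint tuples $S,T$ of distinct labels, of lengths $a$ and $b$, let $x(S,T)$ be the corresponding relabelling of $x\in Q_{a,b}$. Define an associative composition $Q_{a,b}\times Q_{b,c}\to Q_{a,c}$ and a nondegenerate pairing $Q_{a,b}\times Q_{b,a}\to\mathbb C$ by
$$(x\circ y)(S,U)=\int_Tx(S,T)\,y(T,U),\qquad \langle x,y\rangle=f\big(x(S,T)\,y(T,S)\big).$$
A priori, $\langle x,y\rangle$ is not determined by $x\circ y$, since identifying two labelled vertices need not preserve null elements.

## 3. One relation produces an identity

Throughout this section, $f$ is multiplicative and $r_f(2n)<(2n-1)!!$ for a fixed $n$.

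If $r_f(1)=0$, then $f$ vanishes on all nonempty graphs and has the model $A=0$. We exclude this case. By (2), $r_f$ is then nondecreasing, so $r_f(2)<\infty$. We do not assume that all the ranks are finite.

Regard each perfect matching on $[2N]$ as a graph with all its vertices labelled.

**Lemma 1.** *For every $N$, the perfect matchings span a subspace of $Q_{2N}$ of dimension at most $(2n)^{2N}$.*

*Proof.* The $(2n-1)!!$ perfect matchings on $[2n]$ are linearly dependent in $Q_{2n}$. After relabelling, a dependence expresses the fully nested matching $\{\{i,2n+1-i\}:i\le n\}$ as a combination of the others.

View a perfect matching $\pi$ on $[2N]$ as an involution, and order matchings lexicographically by $(\pi(1),\dots,\pi(2N))$. Suppose $\pi$ has $n$ pairwise nested edges. On their $2n$ endpoints $\pi$ is decreasing, so rematching these points in any other way gives a smaller matching. The dependence therefore expresses $\pi$ in terms of smaller matchings. Hence the matchings without $n$ pairwise nested edges span the subspace.

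In such a matching, define the height of an edge as the length of the longest nested chain in which it is outermost. Heights are less than $n$. Edges of equal height are not nested, so among them the $j$th left endpoint is matched to the $j$th right endpoint. The matching is thus determined by recording, for each point, the height of its edge and whether it is a left or a right endpoint. ∎

The next lemma extends this bound from a single edge to an arbitrary element. Take pairwise disjoint $a$-tuples $S_1,\dots,S_N$ and $b$-tuples $T_1,\dots,T_N$. For $x\in Q_{a,b}$ and a permutation $\sigma$ of $[N]$, put
$$x_\sigma=\prod_{i=1}^Nx(S_i,T_{\sigma(i)}).$$

**Lemma 2.** *For each $x$ there is a constant $C_x$ such that, for every $N$, the elements $x_\sigma$ span a space of dimension at most $C_x^N$.*

*Proof.* Represent $x$ as a combination of labelled graphs $H_1,\dots,H_m$, each with at most $h$ edges. In each of them, call the vertices with the last $b$ labels *right* vertices. Call all other vertices, labelled or not, *left* vertices. Then $x_\sigma$ is a combination of the graphs
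$$\prod_{i=1}^NH_{\ell(i)}(S_i,T_{\sigma(i)}),\qquad \ell:[N]\to[m].$$
Divide these graphs into at most $m^{2N}$ classes according to the pair $(\ell,\ell\sigma^{-1})$, and consider one class.

Give temporary labels, independent of $\sigma$, to the unlabelled vertices of the $i$th factor. All graphs in the class now have the same fully labelled vertex set. They have the same edges between left vertices, because $\ell$ is fixed. They have the same edges between right vertices, because $\ell\sigma^{-1}$ is fixed.

Let $uv$ be an edge of some $H_l$ with $u$ left and $v$ right. Its copies form a perfect matching between
$$\{u_i:\ell(i)=l\}\quad\text{and}\quad\{v_j:\ell\sigma^{-1}(j)=l\},$$
where $u_i$ is the copy of $u$ in the $i$th factor and $v_j$ is the copy of $v$ in $T_j$. Both sets depend only on the class.

So every graph in the class is the product of a fixed graph with a list of perfect matchings on fixed vertex sets, having at most $hN$ edges in total. By Lemma 1 and multilinearity of the product, the class spans a space of dimension at most $(2n)^{2hN}$. Erasing the temporary labels is a linear map, so $C_x=m^2(2n)^{2h}$ works. ∎

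**Lemma 3.** *Let $x\in Q_{a,b}$, $y\in Q_{b,a}$ and $z=x\circ y$. If $z\circ z=0$, then $\langle x,y\rangle=0$.*

*Proof.* Put $y^\tau=\prod_iy(T_{\tau(i)},S_i)$. The product $x_\sigma y^\tau$ is a disjoint union of closed chains of alternating copies of $x$ and $y$, one chain for each cycle of $\tau^{-1}\sigma$. On the chain belonging to a cycle of length $j$, the value of $f$ is
$$t_1=\langle x,y\rangle,\qquad t_j=\langle z,z^{\circ(j-1)}\rangle\quad(j\ge2).$$

Suppose that $t_j=0$ for all $j\ge2$. By multiplicativity, the matrix $\big(f(x_\sigma y^\tau)\big)_{\sigma,\tau}$ is then $t_1^N$ times the identity. If $t_1\ne0$, the $N!$ elements $x_\sigma$ are linearly independent, contradicting Lemma 2 for large $N$. Hence $t_1=0$.

This proves the lemma when $z=0$. In general, apply that special case to the pair $(z,z)$ to get $t_2=\langle z,z\rangle=0$. For $j\ge3$ we have $z^{\circ(j-1)}=0$, so $t_j=0$. The preceding paragraph again gives $t_1=0$. ∎

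**Proposition 4.** *There is an element $\Delta\in Q_2$ with $\Delta(u,v)=\Delta(v,u)$ such that*
$$\int_v\Delta(u,v)\,x(v,T)=x(u,T)\qquad\text{for all }b\ge0\text{ and }x\in Q_{1,b}.\tag{3}$$

*Proof.* Under composition, $E=Q_{1,1}$ is a finite-dimensional associative algebra, not yet known to have an identity. Let $J$ be a two-sided ideal with $J\circ J=0$. For $x\in J$ and $y\in E$ we have $x\circ y\in J$, so $\langle x,y\rangle=0$ by Lemma 3. Nondegeneracy gives $J=0$.

Thus $E$ has no nonzero nilpotent ideal. By Wedderburn's theorem it is a product of matrix algebras, and so it has an identity $\Delta$. Exchanging the two labels is an anti-automorphism of $E$, and therefore fixes $\Delta$.

Now let $x\in Q_{1,b}$ and $x'=x-\Delta\circ x$. For every $y\in Q_{b,1}$ we have $x\circ y\in E$, and hence
$$x'\circ y=x\circ y-\Delta\circ(x\circ y)=0.$$
Lemma 3 gives $\langle x',y\rangle=0$ for all $y$, so $x'=0$. ∎

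**Lemma 5.** *There is a constant $C\ge1$ with $r_f(k)\le3C^k$ for all $k$.*

*Proof.* Take $C=C_\Delta$ from Lemma 2. By (3), applied to one label at a time, the elements obtained from $x\in Q_{N,0}$ by permuting its labels are the elements $\Delta_\sigma\circ x$. They therefore span a space of dimension at most $C^N$.

Let $x_1,\dots,x_s\in Q_k$ be linearly independent. By (2), the $s!$ elements $x_{\pi(1)}\otimes\dots\otimes x_{\pi(s)}$ of $Q_{ks}$ are linearly independent. They differ only by permutations of the labels. Hence $(s/3)^s\le s!\le C^{ks}$. ∎

## 4. Proof of Theorem A

**(c) ⇒ (a).** For a $k$-labelled graph $G$, let $z(G)\in A^{\otimes k}$ be obtained from $\prod_{uv}B_{uv}$ by applying $\lambda$ at the unlabelled vertices. Since $\lambda$ and $B$ are even,
$$z(GH)=z(G)z(H),\qquad Z(GH)=\lambda^{\otimes k}\big(z(G)z(H)\big).\tag{4}$$
Thus $r_Z(k)\le(\dim A)^k$.

**(a) ⇒ (b)** holds because $(2n-1)!!$ grows superexponentially.

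For **(b) ⇒ (c)** we use Section 3 and the following result.

**Deligne's theorem** [5, 0.5 and 0.6]. *Let $\mathcal C$ be an essentially small, abelian, $\mathbb C$-linear, rigid symmetric monoidal category with $\operatorname{End}(\mathbf 1)=\mathbb C$, tensor generated by one object. Suppose that for each object $Y$ the length of $Y^{\otimes N}$ is finite and at most exponential in $N$. Then there is an exact faithful $\mathbb C$-linear symmetric monoidal functor from $\mathcal C$ to finite-dimensional super vector spaces.*

### The category

Take objects $X^k$ for $k\ge0$, put $\operatorname{Hom}(X^b,X^a)=Q_{a,b}$, and compose by $\circ$. The tensor product is disjoint union, with unit $\mathbf 1=X^0$.

By (3) and the symmetry of $\Delta$, the element $\Delta^{\otimes k}$ is the identity of $X^k$. More generally, composing with $\Delta_\sigma$ on either side permutes labels. So the elements $\Delta_\sigma$ make this a symmetric monoidal category.

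The object $X=X^1$ is self-dual. Its evaluation and coevaluation are $\Delta$, read in $Q_{0,2}$ and in $Q_{2,0}$, and the two duality identities follow from (3).

Adjoin finite direct sums and images of idempotents, and call the result $\mathcal C$. This is a rigid symmetric monoidal category with $\operatorname{End}(\mathbf 1)=\mathbb C$. Its morphism spaces are finite-dimensional by Lemma 5.

We claim that $\mathcal C$ is semisimple. Let $J$ be a square-zero ideal of $\operatorname{End}(\bigoplus_iX^{k_i})$, and let $x\in Q_{k_i,k_j}$ be a matrix entry of an element of $J$. Then $x$, regarded as a matrix with a single entry, lies in $J$. For each $y\in Q_{k_j,k_i}$ the element $x\circ y$ therefore has square zero. Lemma 3 and nondegeneracy give $x=0$.

So these endomorphism algebras are semisimple, and so are their corner algebras, which are the endomorphism algebras of the objects of $\mathcal C$. Since idempotents split, each object is a finite sum of objects with endomorphism algebra $\mathbb C$. A nonzero map between two such objects is invertible, because the endomorphism algebra of their sum is semisimple. Hence $\mathcal C$ is semisimple abelian.

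Let $Y$ be a summand of a sum of $t$ objects $X^k$ with $k\le K$. The length of $Y^{\otimes N}$ is at most
$$\dim\operatorname{End}(Y^{\otimes N})\le 3\,t^{2N}C^{2KN}.$$
Deligne's theorem therefore provides a functor $\omega$. Put $A=\omega(X)$.

### The model

Define $\mu\in Q_{1,2}=\operatorname{Hom}(X^2,X)$ by
$$\mu(u;v,w)=\Delta(u,v)\,\Delta(u,w).$$
Let $\eta\in Q_{1,0}$ and $\varepsilon\in Q_{0,1}$ both be the graph consisting of one labelled vertex. For $x\in Q_{1,a}$ and $y\in Q_{1,b}$, equation (3) gives
$$\big(\mu\circ(x\otimes y)\big)(u;S,T)=x(u,S)\,y(u,T).$$
Consequently $\mu\circ(\mu\otimes\Delta)$ and $\mu\circ(\Delta\otimes\mu)$ both equal $\Delta(u,v_1)\Delta(u,v_2)\Delta(u,v_3)$, and $\mu\circ(\eta\otimes\Delta)=\Delta$. Moreover $\mu$ is symmetric in $v$ and $w$. So $X$ is a commutative algebra in $\mathcal C$, and $A$ is a supercommutative algebra.

The multiplication of the tensor power algebra $X^k$ is $\prod_i\Delta(u_i,v_i)\Delta(u_i,w_i)$. By (3), the product it induces on $\operatorname{Hom}(\mathbf 1,X^k)=Q_k$ is the gluing product. Thus $\omega$ gives injective algebra homomorphisms
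$$\omega:Q_k\longrightarrow A^{\otimes k},\tag{5}$$
compatible with tensor products and with permutations of the labels.

Put $\lambda=\omega(\varepsilon)$, and let $B\in A\otimes A$ be the image of the single edge in $Q_2$. Then $(A,\lambda,B)$ is a super spin model. The map (5) sends the graph on $[k]$ with the single edge $uv$ to $B_{uv}$. So it sends any graph $G$ on $[k]$, with all vertices labelled, to $\prod_{uv\in E(G)}B_{uv}$.

Finally, $\varepsilon^{\otimes k}\circ G$ is the unlabelled graph $G$, which is the scalar $f(G)$ in $Q_0$. Applying $\omega$ gives $Z(G)=f(G)$. This proves (c).

### The growth rate

Let $d=\dim A$ for the model just constructed. As in [14], we compare $d$ with the ranks through the symmetric group.

Let $P$ be the algebra spanned by the signed permutations of the factors of $A^{\otimes N}$. It lies in $\omega(Q_{N,N})$, so $\dim P\le r_f(2N)$. Let $P'$ be its commutant. In a homogeneous basis, conjugation by permutations permutes the matrix units of $\operatorname{End}(A^{\otimes N})$ up to sign. There are at most $(N+1)^{d^2}$ orbits, so $\dim P'\le(N+1)^{d^2}$.

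Let the irreducible representations of the symmetric group that occur in $A^{\otimes N}$ have dimensions $a_i$ and multiplicities $b_i$. By Cauchy–Schwarz,
$$d^{2N}=\Big(\sum a_ib_i\Big)^2\le\sum a_i^2\sum b_i^2=\dim P\cdot\dim P'\le r_f(2N)\,(N+1)^{d^2}.$$
Together with (4) and the monotonicity of $r_f$, this gives (1). By (4), no model of $f$ can have dimension less than $d$. ∎

## 5. Complements to Theorem A

### 5.1. Sharpness

Let $f(G)=1$ if every component of $G$ consists of two vertices joined by exactly two edges, and let $f(G)=0$ otherwise. This parameter is multiplicative. The perfect matchings index an identity submatrix of $M(f,2n)$, so $r_f(2n)\ge(2n-1)!!$ for all $n$.

In a labelled graph with a nonzero row, each component is a double edge, an isolated labelled vertex, or a single edge between labelled vertices. The row depends only on the single edges and on which of the other labelled vertices are isolated. Hence
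$$r_f(2n)\le\sum_i\binom{2n}{2i}4^i\,(2n-2i-1)!!\le(2n-1)!!\sum_i\frac{(8n)^i}{(2i)!}\le(2n-1)!!\,\exp\sqrt{8n}.$$

### 5.2. Homomorphism functions and their limits

**Corollary 6.** *Let $f$ be a multiplicative graph parameter.*

*(i) $f$ is a homomorphism function with complex weights if and only if it satisfies the conditions of Theorem A and $Q_2$, with the gluing product, has no nonzero nilpotent element.*

*(ii) $f$ is a pointwise limit of homomorphism functions with a bounded number of states if and only if it has a model with $A_1=0$.*

*Proof.* (i) For a homomorphism function, (4) shows that $Q_2$ is a quotient of a subalgebra of $\mathbb C^{q^2}$. It is therefore a product of copies of $\mathbb C$.

Conversely, take the model of Section 4. Since $\varepsilon\circ\mu=\Delta$ is the evaluation of $X$, the form $\lambda(ab)$ on $A$ is nondegenerate. The tensor $c=\omega(\Delta)\in A\otimes A$ is the unique one with
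$$(\mathrm{id}\otimes\lambda)\big(c\,(1\otimes a)\big)=a\qquad\text{for all }a\in A.$$
Write $A$ as a product of local algebras $A^{(i)}$. By uniqueness, $c=\sum c_i$ with $0\neq c_i\in A^{(i)}\otimes A^{(i)}$.

Suppose $\dim A^{(i)}>1$. Let $\chi:A^{(i)}\to\mathbb C$ be the residue map and put $s=(\chi\otimes\mathrm{id})c_i$. Then $\lambda(sa)=\chi(a)$ on $A^{(i)}$, so $s$ annihilates the nonzero ideal $\ker\chi$. Thus $s$ is not invertible, which means that $(\chi\otimes\chi)c_i=0$. Hence $c_i$ is nilpotent.

For the one-dimensional factors, $c_i$ is a nonzero scalar. Put $p(t)=t\prod(t-c_i)$, with the product taken over those factors. Then $p(c)$ is nilpotent, and it is nonzero if some factor has dimension greater than one. By (5), the same is true of $p(\Delta)\in Q_2$. So all factors are one-dimensional, and $A=\mathbb C^d$.

(ii) Suppose $A_1=0$. Write $A$ as a quotient of $A'=\bigotimes_i\mathbb C[t_i]/(p_i)$, with each $p_i$ monic. Pull back $\lambda$ and lift $B$ to a symmetric tensor. This does not change $Z$. Now perturb the $p_i$ to have simple roots, keeping the coordinates of $\lambda$ and $B$ in the monomial basis. The perturbed algebras are products of copies of $\mathbb C$, and their partition functions converge to $f$.

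Conversely, let $f$ be a limit of homomorphism functions with at most $q$ states. Each of these has rank at most $q^k$. For each of them, antisymmetrizing any labelled graph over $q+1$ labels gives a null element. Both properties pass to pointwise limits.

So $f$ has the model of Section 4, and the antisymmetrizer $\sum_\sigma\operatorname{sgn}(\sigma)\,\omega(\Delta_\sigma)$ vanishes on $A^{\otimes(q+1)}$. For odd $a$, this operator multiplies $a^{\otimes(q+1)}$ by $(q+1)!$. Hence $A_1=0$. ∎

Odd elements cannot be avoided in Theorem A. If $A_1=0$ and $B=\sum b_i\otimes b_i'$, the value of $Z$ on the $j$-cycle is $\operatorname{tr}T^j$, where $Ta=\sum b_i\lambda(b_i'a)$. These traces cannot equal $-2$ for all $j\ge2$, as Example 3 would require.

### 5.3. Edge-connection matrices

In this subsection, graphs may have loops and vertexless circles. A *$k$-fragment* has $k$ labelled dangling edge ends, and two fragments are glued by joining equally labelled ends. Let $r'_f(k)$ be the rank of the resulting matrix. Whistler [14, Theorem 1.1] proved that a parameter with $f(\emptyset)=1$ is a mixed partition function if and only if $r'_f(k)\le R^k$ for some $R\ge1$ and all $k\ge0$.

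**Corollary 7.** *A multiplicative parameter is a mixed partition function if and only if $r'_f(2n)<(2n-1)!!$ for at least one $n\ge 1$. The strict inequality cannot be weakened.*

*Proof.* Necessity follows from the exponential bound. For sufficiency, consider fragments modulo null elements. Relabelling, disjoint union and partial gluing are well defined on them, and (2) holds, by the arguments of Section 2.

Lemma 1 uses only relabelling and disjoint union, so it applies to matchings made of bare edges. Gluing an $N$-fragment to one side of a permutation matching permutes its labels. The proof of Lemma 5 therefore gives $r'_f(k)\le3(2n)^{2k}$. Since $r_f'(0)=1$, Whistler's theorem applies.

For sharpness, let $t$ be transcendental. Give the value $t^c$ to a union of $c$ circles, and the value $0$ to every graph with a vertex. The rows of the matchings span the row space. Their Gram determinant is a monic polynomial in $t$ with integer coefficients, so $r'_f(2n)=(2n-1)!!$ for every $n$. ∎

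### 5.4. Loops and other fields

If loops are allowed, the proof of Theorem A is unchanged. The model acquires one more even element of $A$, the image of the one-vertex loop, which is used once for each loop.

Section 3 and the construction of $\mathcal C$ work over any algebraically closed field. In characteristic $p$, Coulembier, Etingof and Ostrik [3, Theorem 1.1] prove that a semisimple category satisfying the other hypotheses of Deligne's theorem has a symmetric tensor functor to the Verlinde category $\mathrm{Ver}_p$. The equivalence of (a), (b) and (c) therefore holds in characteristic $p$ as well. A model is then a commutative algebra $A$ in $\mathrm{Ver}_p$, with a morphism $\lambda:A\to\mathbf 1$ and a symmetric morphism $B:\mathbf 1\to A\otimes A$.

## 6. Proof of Theorem B

**(c) ⇒ (a).** By (4),
$$\hom(GH;\alpha,\beta)=\sum_{\phi:[k]\to[q]}\alpha_{\phi(1)}\cdots\alpha_{\phi(k)}\,z_\phi(G)\,z_\phi(H),$$
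where the $z_\phi$ are polynomials in the weights. A derivative of order $\ell$ turns each summand into $3^\ell$ matrices of rank at most one. These all vanish if $\phi$ sends more than $\ell$ labels to states of weight zero. At most one state has nonzero weight, so the rank is at most $3^\ell(1+kq)^\ell$.

**(a) ⇒ (b)** is clear.

**(b) ⇒ (c).** We show that $f$ is a sum over configurations that are uniform apart from boundedly many vertices. This parallels the structure of hereditary graph properties of polynomial speed [1].

Identify a fully labelled graph $G$ on $[n]$ with the monomial $x^G=\prod_{e\in E(G)}x_e$, in variables indexed by the edges of the complete graph $K_n$. The null polynomials form an ideal. They stay null when vertices are relabelled or added.

### Step 1. Two kinds of null polynomials

Since $r_f(2)<\infty$, there is a nonzero polynomial $p$ such that every $p(x_e)$ is null. Passing to a multiple, we may assume that
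$$p(t)=\prod_{\theta\in\Theta}(t-\theta)^s,$$
where $\Theta$ is finite and nonempty and $s\ge2$.

Take $k$ as in (b) and put $m=\lfloor k/2\rfloor$. We claim that for $n\ge 2k$,
$$\prod_{i=1}^m(x_{e_i}-x_{e_i'})\ \text{ is null}\tag{6}$$
whenever the $2m$ distinct edges $e_1,e_1',\dots,e_m,e_m'$ form a matching or a star.

Indeed, the $2^m$ spanning subgraphs of an $m$-edge matching, or of an $m$-edge star, on $[k]$ are linearly dependent in $Q_k$. So in either case there is a nonzero multilinear polynomial $F$ such that $F(y_1,\dots,y_m)$ is null for all choices $y_i\in\{x_{e_i},x_{e_i'}\}$. Choose a monomial $\prod_{i\in I}y_i$ of top degree in $F$, and take the difference between the two choices in each variable $i\in I$. The result is a nonzero multiple of $\prod_{i\in I}(x_{e_i}-x_{e_i'})$. This proves (6).

### Step 2. Expansion in edge colourings

A *colour* is a pair $(\theta,a)$ with $\theta\in\Theta$ and $0\le a<s$. It is *plain* if $a=0$. The algebra
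$$\mathbb C[t]/(p)=\prod_\theta\mathbb C[t]/(t-\theta)^s$$
has a basis $b_{\theta,a}$, where $b_{\theta,a}$ equals $(t-\theta)^a$ in the factor $\theta$ and zero in the other factors. The dual basis consists of the Taylor coefficients $\delta_{\theta,a}(g)=g^{(a)}(\theta)/a!$.

For an edge colouring $\kappa$ of $K_n$, put $b_\kappa=\prod_eb_{\kappa(e)}(x_e)$ and $\delta_\kappa=\bigotimes_e\delta_{\kappa(e)}$. For every graph $G$ on $[n]$ we then have
$$f(G)=\sum_\kappa f(b_\kappa)\,\delta_\kappa(x^G).\tag{7}$$

Call $W\subseteq[n]$ a *bulk* of $\kappa$ if, for each vertex $v\in[n]$, all edges from $v$ to $W\setminus\{v\}$ have the same plain colour.

**Claim.** *There is an $R$ such that, for all large $n$, every $\kappa$ with $f(b_\kappa)\ne0$ has a bulk of size at least $n-R$.*

*Proof.* Call a set of edges *bad* if it consists of two edges with different $\theta$, or of $s$ edges that are not plain. For a bad set $Y$, the product $\prod_{e\in Y}b_{\kappa(e)}(t)$ is zero modulo $p$. Therefore $\prod_{e\in Y}b_{\kappa(e)}(x_e)$ lies in the ideal generated by the $p(x_e)$ and the differences $x_e-x_{e'}$ with $e,e'\in Y$.

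Since $b_\kappa$ is not null, (6) shows that no matching or star contains $m$ disjoint bad sets. Remove a maximal family of disjoint bad sets from a matching or star. The remaining edges have a common $\theta$, and fewer than $s$ of them are not plain. With $L=ms$, this gives:

(∗) In each matching and each star, all but at most $L$ edges have the same plain colour.

For each vertex $v$, let $\gamma(v)$ be such a colour for the full star at $v$. Let $\gamma_0$ be the most frequent value of $\gamma$, and let $U=\gamma^{-1}(\gamma_0)$. Each edge leaving $U$ is exceptional at one of its ends, so $|U|(n-|U|)\le Ln$. As $|U|\ge n/|\Theta|$, we get $n-|U|\le L|\Theta|$.

Inside $U$, the edges not coloured $\gamma_0$ form a graph of maximum degree at most $L$. Suppose it has a matching of size $L+1$. For large $n$ we can extend this matching greedily by $L+1$ edges coloured $\gamma_0$, contradicting (∗). So these edges are covered by at most $2L$ vertices.

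Let $D$ consist of these vertices and the vertices outside $U$. Let $W$ be the set of vertices outside $D$ that are joined to each $v\in D$ in colour $\gamma(v)$. Then $W$ is a bulk, and
$$n-|W|\le(L+1)|D|\le(L+1)L(|\Theta|+2).\qquad∎$$

### Step 3. Dependence on the number of vertices

Fix $n_0\ge2R+2$ such that the claim holds for all $n\ge n_0$. For such $n$, two bulks of size at least $n-R$ share at least two vertices, so their union is a bulk. A colouring with such a bulk therefore has a unique largest one. Call the vertices outside it *defects*.

The *type* $\tau$ of the colouring records, up to isomorphism:

* the set $D_\tau$ of defects, and the colours between defects;
* the plain colour joining each defect to the bulk;
* the plain colour inside the bulk.

There are finitely many types. For every $n$, an injection $\phi:D_\tau\to[n]$ determines a colouring $\kappa_\phi$ from these data. For $n\ge n_0$ this colouring has type $\tau$, because maximality of the bulk is a condition on the listed data alone. Define the graph parameter
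$$g_\tau(G)=\sum_{\phi:D_\tau\hookrightarrow V(G)}\delta_{\kappa_\phi}(x^G).$$
Since $f(b_\kappa)$ is invariant under permutations of the vertices, (7) becomes
$$f(G)=\sum_\tau c_\tau(n)\,g_\tau(G)\qquad(n=|V(G)|\ge n_0)\tag{8}$$
for some numbers $c_\tau(n)$.

We show that each $c_\tau$ is eventually an *exponential polynomial*, that is, a finite combination of sequences $n^j\zeta^n$ with $\zeta\ne0$.

Choose a colouring $\rho$ of $K_{n_0}$ of type $\tau$. Let $u_n$ be $b_\rho$ with $n-n_0$ isolated vertices added. Since $Q_0$ is finite-dimensional, the one-vertex graph satisfies a polynomial equation in $Q_0$. So $f(u_n)$ satisfies a linear recurrence with constant coefficients, and is eventually an exponential polynomial.

For any type $\sigma$, the number $g_\sigma(u_n)$ counts the injections $\phi:D_\sigma\to[n]$ for which $\kappa_\phi$ restricts to $\rho$ on $[n_0]$ and is plain on all other edges. This condition depends only on the part of $\phi$ that maps into $[n_0]$. Hence $g_\sigma(u_n)$ is a polynomial in $n$.

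When the condition holds, the largest bulk of $\kappa_\phi$ meets $[n_0]$ in a bulk of $\rho$ of size at least $n_0-R$. So every defect of $\rho$ is a defect of $\kappa_\phi$. It follows that either $|D_\sigma|>|D_\tau|$, or the two sets of defects coincide and $\sigma=\tau$. In particular, $g_\tau(u_n)$ is a positive constant $a_\tau$, and (8) gives
$$f(u_n)=a_\tau\,c_\tau(n)+\sum_{|D_\sigma|>|D_\tau|}c_\sigma(n)\,g_\sigma(u_n).$$
Downward induction on $|D_\tau|$ now shows that each $c_\tau$ is eventually an exponential polynomial.

### Step 4. Derivatives

Fix $\tau$ and take the set of states $\{0\}\sqcup D_\tau$. Apply $\prod_{i\in D_\tau}\partial/\partial\alpha_i$ to $\hom(G;\alpha,\beta)$, and set $\alpha_i=0$ for $i\in D_\tau$. This selects the maps that use each state of $D_\tau$ exactly once.

For each pair $i,i'$ of defects, with colour $(\theta,a)$, apply $\delta_{\theta,a}$ in the variable $\beta_{ii'}$. Set each $\beta_{0i}$ and $\beta_{00}$ equal to the value $\theta$ of the corresponding plain colour. The result is $\alpha_0^{\,n-|D_\tau|}g_\tau(G)$.

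The derivatives of $\alpha_0^{\,n-|D_\tau|}$ at nonzero values of $\alpha_0$ span all exponential polynomials in $n$. By (8), some parameter $f'$ of the form (c) therefore agrees with $f$ on all graphs with sufficiently many vertices.

For each of the finitely many remaining $n$, the restriction of $f-f'$ to graphs on $[n]$ is a combination of the functionals $\delta_\kappa$, and it is invariant under permutations of $[n]$. So it is a combination of their symmetrizations. The symmetrization of $\delta_\kappa$ arises from the same construction, with all $n$ vertices as defects and $\alpha_0=0$. That derivative vanishes on graphs with any other number of vertices. Hence $f-f'$ also has the form (c). ∎
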